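\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\X}{X_0^+(p)}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{A short proof of Treneer's congruence for Weierstrass points on $X_0^+(p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Treneer's theorem relating the Weierstrass points of $X_0^+(p)$ to supersingular $j$-invariants. The proof also identifies the square factor in her congruence in terms of the supersingular polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemann surface of genus $g$. At a point $P\in M$, the nonzero holomorphic differentials have exactly $g$ orders of vanishing $n_1<\dots<n_g$. The \emph{Weierstrass weight} of $P$ is
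\[\wt(P):=\sum_{i=1}^g(n_i-i+1),\]
and $P$ is a \emph{Weierstrass point} if its weight is positive. The divisor $\sum_P\wt(P)P$ has degree $g^3-g$. It is the divisor of the Wronskian of any basis of holomorphic differentials, which is a $\frac{g(g+1)}{2}$-fold differential on $M$ (see Section III.5 of \cite{FK}).

On modular curves, these points are tied to supersingular elliptic curves. For $p$ prime, let $S_p(x)\in\F_p[x]$ be the monic polynomial with a simple root at each supersingular $j$-invariant in characteristic $p$. Ogg \cite{Ogg} proved that the Weierstrass points of $X_0(p)$ have supersingular reduction, and Rohrlich \cite{Roh} studied their Wronskian as a modular form modulo $p$. Ahlgren and Ono \cite{AO} then showed that
\[\prod_{Q\in Y_0(p)}(x-j(Q))^{\wt(Q)}\equiv S_p(x)^{g_p(g_p-1)}\pmod p,\]
where $g_p$ is the genus of $X_0(p)$. This was extended by El-Guindy \cite{ElG} and by Ahlgren and Papanikolas \cite{AP}.

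Treneer \cite{Tre} found the analogue for the quotient $\pi:X_0(p)\to\X$ by the Atkin-Lehner involution $w_p$. From now on $g$ denotes the genus of $\X$. Let $v(Q)\in\{1,2\}$ be the ramification index of $\pi$ at $Q$, and put
\[\mathcal{F}_p(x):=\prod_{Q\in Y_0(p)}(x-j(Q))^{v(Q)\wt(\pi(Q))}.\]
The holomorphic differentials on $\X$ are the $f\,dq/q$ with $f$ in $S_2^+(p)$, the space of $w_p$-invariant cusp forms of weight $2$ on $\G_0(p)$. Following \cite{Tre}, we say that the space $\mathcal{H}^1(\X)$ of these differentials has a \emph{good basis} if the reduced echelon basis
\begin{equation}\label{echelon}
f_i=q^{c_i}+\cdots\qquad(c_1<c_2<\dots<c_g)
\end{equation}
of $S_2^+(p)$ has $p$-integral coefficients. All roots of $S_p(x)$ lie in $\F_{p^2}$, and we write $S_p^{(q)}(x)$ for the product of its monic irreducible quadratic factors.

\begin{thm}[Treneer]\label{main}
Let $p$ be a prime for which $\mathcal{H}^1(\X)$ has a good basis. Then the coefficients of $\mathcal{F}_p(x)$ are rational and $p$-integral, and for some $H(x)\in\F_p[x]$ we have
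\[\mathcal{F}_p(x)\equiv S_p^{(q)}(x)^{g(g-1)}H(x)^2\pmod p.\]
\end{thm}

The proof in \cite{Tre} takes the norm of the Wronskian, a form of weight $g(g+1)$, down to level one. That form has extra zeros at the elliptic points and at the fixed points of $w_p$. Removing them requires a congruence for Hilbert class polynomials, separate order computations at $j=0$ and $j=1728$, and a parity check over the classes of $p$ and $g$ modulo $12$.

We instead divide the Wronskian by a power of a holomorphic differential. The quotient is a function on $\X$, so the extra zeros never arise. The zeros of the auxiliary differential need not be located, since we have $g$ differentials to choose from and their reductions have no common zero. A comparison of degrees then finishes the proof.

This argument also determines $H(x)$. The number of irreducible quadratic factors of $S_p(x)$ is known to equal $g$ (see Ogg \cite{OggSC}, or \cite{BW} for a recent account). We may therefore write
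\[S_p^{(q)}(x)=R_1(x)\cdots R_g(x),\qquad P_k(x):=S_p^{(q)}(x)/R_k(x),\]
with distinct monic irreducible quadratics $R_k(x)\in\F_p[x]$.

\begin{thm}\label{explicit}
Let $p$ be any prime with $g\geq2$. The Wronskian of $P_1(x),\dots,P_g(x)$ is nonzero. If $H(x)$ is its monic multiple, then some rational multiple of $\mathcal{F}_p(x)$ has $p$-integral rational coefficients and reduces to $S_p^{(q)}(x)^{g(g-1)}H(x)^2$ modulo $p$.
\end{thm}

\begin{note}
Several ingredients have earlier sources. The norm congruence in Lemma \ref{norm} is the weight zero case of the device in Lemma 3.3 of \cite{AO}, which is also used in \cite{Tre}. Lemma \ref{basis} is a version of the known description of weight two forms modulo $p$ by differentials with simple poles at the supersingular points; compare Mestre \cite{Mes}, and Kazalicki and Kohen \cite{KK} for the role of the sign of $w_p$. We prove both lemmas below. The shape of Theorem \ref{explicit} is suggested by the work of Lax and Widland \cite{Lax,WL} on Weierstrass points of nodal curves, although we do not use their results.
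\end{note}

Sections \ref{divsec}, \ref{basissec} and \ref{wronsksec} each contain one lemma, on divisor polynomials, on $S_2^+(p)$ modulo $p$, and on Wronskians respectively. We prove both theorems in Section \ref{mainsec}, and treat the case $p=67$ in Section \ref{exsec}.

\section{Divisor polynomials of modular functions}\label{divsec}

If $g<2$ then $\mathcal{F}_p(x)=1$, and Theorem \ref{main} holds with $H(x)=1$. So we assume that $g\geq2$, which forces $p\geq5$. We call a polynomial or Laurent series \emph{$p$-integral} if its coefficients lie in $\Z_{(p)}$. Since $j=q^{-1}+744+\cdots$ has integer coefficients, a polynomial $A(x)$ is $p$-integral exactly when the series $A(j)$ is. Also, $x\mapsto j$ embeds $\overline{\F}_p(x)$ in $\overline{\F}_p((q))$, and sends a polynomial of degree $d$ to a series of order $-d$.

Recall that $X_0(p)$, $w_p$ and $j$ are defined over $\Q$, as is any differential with rational $q$-expansion. To an effective divisor $D=\sum_P D(P)P$ on $\X$ defined over $\Q$, we attach the polynomial
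\[F_D(x):=\prod_{Q\in Y_0(p)}(x-j(Q))^{v(Q)D(\pi(Q))}\in\Q[x].\]
As $\pi$ has degree $2$ and $\infty$ is the only cusp of $\X$, we have
\begin{equation}\label{degF}
\deg F_D=2(\deg D-D(\infty)).
\end{equation}
Let $F_D^*:=p^eF_D$, where $e\geq0$ is minimal such that $F_D^*$ is $p$-integral. Then $F_D^*\not\equiv0\pmod p$.

\begin{lem}\label{norm}
Let $u$ be a meromorphic function on $\X$ whose $q$-expansion is $p$-integral and nonzero modulo $p$. Suppose that its divisor is $D-D'$, with $D$ and $D'$ effective and defined over $\Q$. Then for some $\lambda\in\Z_{(p)}^\times$ we have
\[\lambda F_D^*(j)\equiv u^2F_{D'}^*(j)\pmod p.\]
\end{lem}

\begin{proof}
The identity and the matrices $\left(\begin{smallmatrix}0&-1\\1&a\end{smallmatrix}\right)$ with $0\leq a<p$ represent $\G_0(p)\backslash\mathrm{SL}_2(\Z)$. Since $u(-1/z)=u(z/p)$, the norm of $u$ from $X_0(p)$ to the $j$-line is
\[N(z)=u(z)\prod_{a=0}^{p-1}u\left(\frac{z+a}{p}\right).\]
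The divisor of a norm is the push-forward of the divisor, so
\begin{equation}\label{normid}
\lambda F_D^*(j)=N\cdot F_{D'}^*(j)\qquad\mbox{for some }\lambda\in\C^\times.
\end{equation}

Now regard $u$ as a series in $q$, and let $\zeta:=e^{2\pi i/p}$. The product over $a$ is $\prod_a u(\zeta^aq^{1/p})$. It is fixed by $\mathrm{Gal}(\Q(\zeta)/\Q)$ and by $q^{1/p}\mapsto\zeta q^{1/p}$, so it lies in $\Z_{(p)}((q))$. Modulo $1-\zeta$ it is congruent to $u(q^{1/p})^p$, and hence to $u(q)$. Thus $N\equiv u^2\pmod p$. In particular, $F_D^*(j)$ and $N\cdot F_{D'}^*(j)$ are both $p$-integral and nonzero modulo $p$. So $\lambda\in\Z_{(p)}^\times$, and we may reduce (\ref{normid}).
\end{proof}

\section{A basis for $S_2^+(p)$ modulo $p$}\label{basissec}

Let $\theta:=q\frac{d}{dq}$, and let $U$ be the operator $\sum a(s)q^s\mapsto\sum a(ps)q^s$. With $E_k$ the normalized Eisenstein series and $\Delta$ the discriminant form, we have
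\begin{equation}\label{jids}
\theta j=-E_4^2E_6/\Delta,\qquad j(j-1728)=E_4^3E_6^2/\Delta^2.
\end{equation}
We use three classical facts.

\begin{enumerate}
\item[(a)] (Serre \cite[Th\'eor\`eme 11]{Ser}.) Every $p$-integral cusp form of weight $2$ on $\G_0(p)$ is congruent modulo $p$ to a $p$-integral modular form of weight $p+1$ on $\mathrm{SL}_2(\Z)$.
\item[(b)] (Deligne; see \cite[Theorem 1]{KZ}.) Write $p-1=12n+4\delta+6\epsilon$ with $\delta,\epsilon\in\{0,1\}$, and let $\widetilde{S}_p(x)$ be $S_p(x)$ with any factors $x$ and $x-1728$ removed. Then $\deg\widetilde{S}_p=n$, and
\[1\equiv E_{p-1}\equiv\Delta^nE_4^\delta E_6^\epsilon\,\widetilde{S}_p(j)\pmod p.\]
\item[(c)] (Atkin and Lehner \cite{AL}.) On cusp forms of weight $2$ on $\G_0(p)$ we have $w_p=-U$.
\end{enumerate}

The cusp forms of weight $2$ on $\G_0(p)$ have a basis with integer coefficients, and by (c) so does $S_2^+(p)$. Hence the $p$-integral forms in $S_2^+(p)$ make up a free $\Z_{(p)}$-module $L$ of rank $g$, and its image $L/pL$ in $\F_p[[q]]$ has dimension $g$.

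For brevity put $S:=S_p^{(q)}$. At a root of $R_k$, the polynomial $P_k$ is nonzero and every other $P_i$ vanishes. So $P_1,\dots,P_g$ are linearly independent and have no common factor.

\begin{lem}\label{basis}
There is a basis $h_1,\dots,h_g$ of $L$ with
\[h_k\equiv\frac{\theta j}{R_k(j)}=P_k(j)\,\frac{\theta j}{S(j)}\pmod p.\]
\end{lem}

\begin{proof}
Let $f\in L$, and by (a) choose $b\equiv f$ of level one and weight $p+1$. Put $T(x):=x(x-1728)\widetilde{S}_p(x)$. By (\ref{jids}) and (b),
\[T(j)\,\frac{f}{\theta j}\equiv-\frac{b\,E_4^{1-\delta}E_6^{1-\epsilon}}{\Delta^{n+1}}\pmod p.\]
The right side has weight $0$ and is holomorphic on the upper half-plane, so it is a $p$-integral polynomial in $j$, of degree at most $n+1<\deg T$. Since $T$ has simple roots, partial fractions give
\[f\equiv\sum_{T(\alpha)=0}r_\alpha\ell_\alpha,\qquad\mbox{where }\ \ell_\alpha:=\frac{\theta j}{j-\alpha}\in\overline{\F}_p[[q]],\]
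with uniquely determined $r_\alpha\in\overline{\F}_p$.

To see how $U$ acts, write $j-\alpha=q^{-1}\prod_{d\geq1}(1-t_dq^d)$ with $t_d\in\overline{\F}_p$. Logarithmic differentiation gives
\[\ell_\alpha=-1-\sum_{p\nmid d}\ \sum_{s\geq1}d\,t_d^s\,q^{ds}.\]
Applying $U$ replaces $t_d^s$ by $t_d^{ps}$, so it raises each coefficient of $\ell_\alpha$ to the $p$th power. Therefore $\ell_\alpha|U=\ell_{\alpha^p}$. As $f|U=-f$ by (c), we get $r_{\alpha^p}=-r_\alpha$. Thus $r_\alpha=0$ for $\alpha\in\F_p$, and the two roots $\alpha,\alpha^p$ of $R_k$ together contribute
\[r_\alpha(\ell_\alpha-\ell_{\alpha^p})=r_\alpha(\alpha-\alpha^p)\frac{\theta j}{R_k(j)}.\]
So $L/pL$ lies in the span of the $g$ series $\theta j/R_k(j)\in\F_p[[q]]$. Having dimension $g$, it equals their $\F_p$-span, and any lifts of these series form a basis of $L$.
\end{proof}

\section{Wronskians modulo $p$}\label{wronsksec}

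For a derivation $\partial$ of a field, let $W_\partial(y_1,\dots,y_g):=\det(\partial^{i-1}y_k)_{1\leq i,k\leq g}$. In any characteristic, the Leibniz rule and row operations give
\begin{equation}\label{rules}
W_\partial(ay_1,\dots,ay_g)=a^gW_\partial(y_1,\dots,y_g),\qquad W_{a\partial}=a^{g(g-1)/2}W_\partial.
\end{equation}
Let $V$ be the $\F_p$-span of $P_1,\dots,P_g$, and let $d_1>\dots>d_g$ be the degrees of its nonzero elements. Put
\[m:=g(g+1)/2,\qquad\mathcal{W}:=W_\theta(h_1,\dots,h_g)\in\Z_{(p)}[[q]].\]

\begin{lem}\label{wronsk}
We have $W_{d/dx}(P_1,\dots,P_g)=\gamma H(x)$, where $\gamma\in\F_p^\times$ and $H(x)$ is monic of degree $\sum_id_i-g(g-1)/2$. If $G:=S^{g(g-1)/2}H$, then
\[\mathcal{W}\equiv\gamma\,G(j)\left(\frac{\theta j}{S(j)}\right)^m\pmod p.\]
\end{lem}

\begin{proof}
A change of basis of $V$ multiplies the Wronskian by a nonzero constant. For a basis of monic polynomials of degrees $d_1,\dots,d_g$, the Wronskian has degree at most $\sum_id_i-g(g-1)/2$, and its coefficient in that degree is the Vandermonde determinant $\prod_{i<k}(d_k-d_i)$. This is nonzero in $\F_p$, because $0\leq d_i<\deg S\leq n<p$.

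On $\F_p(j)$ we have $\theta=(\theta j)\frac{d}{dj}$. So Lemma \ref{basis} and (\ref{rules}) give
\[\mathcal{W}\equiv\left(\frac{\theta j}{S(j)}\right)^g(\theta j)^{g(g-1)/2}\,\gamma H(j)\pmod p,\]
which is the second assertion.
\end{proof}

\section{Proof of the Main Theorem}\label{mainsec}

\begin{proof}[Proof of Theorem \ref{explicit}]
On $\X$, the Wronskian $\mathcal{W}\,(dq/q)^m$ has divisor $D:=\sum_P\wt(P)P$, and each differential $h_k\,dq/q$ has an effective divisor $K_k$ of degree $2g-2$. These divisors are defined over $\Q$, and $\mathcal{F}_p=F_D\in\Q[x]$. Write $\mathcal{F}_p^*:=F_D^*$.

The quotient $u_k:=\mathcal{W}/h_k^m$ is a function on $\X$ with divisor $D-mK_k$. The cusp form $h_k$ is congruent to $-q+\cdots$, so it is a unit in $\Z_{(p)}((q))$. Hence $u_k$ is $p$-integral, and Lemmas \ref{basis} and \ref{wronsk} give
\[u_k\equiv\gamma\,G(j)/P_k(j)^m\pmod p.\]
By Lemma \ref{norm}, there are $\lambda_k\in\F_p^\times$ with
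\begin{equation}\label{key}
\lambda_k\,\mathcal{F}_p^*(x)\,P_k(x)^{2m}\equiv G(x)^2\,F_{mK_k}^*(x)\pmod p\qquad(1\leq k\leq g).
\end{equation}
Since $P_1,\dots,P_g$ have no common factor, $G^2$ divides the reduction of $\mathcal{F}_p^*$. On the other hand, (\ref{degF}) gives
\[\deg F_{mK_k}^*\leq2m(2g-2)=\deg P_k^{2m},\]
so by (\ref{key}) that reduction has degree at most $\deg G^2$. As it is nonzero, we conclude that
\begin{equation}\label{final}
\mathcal{F}_p^*(x)\equiv\mu\,G(x)^2=\mu\,S(x)^{g(g-1)}H(x)^2\pmod p
\end{equation}
for some $\mu\in\F_p^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the forms $f_i$ in (\ref{echelon}) are $p$-integral. By Lemma \ref{basis}, we have $f_i\equiv B_i(j)\,\theta j/S(j)$ with $B_i\in V$. Comparing orders in $q$ gives $\deg B_i=2g-1-c_i$, so these numbers are the $d_i$. Since $f_i\,dq/q$ vanishes to order $c_i-1$ at $\infty$, we have $\sum_ic_i=m+\wt(\infty)$. Lemma \ref{wronsk} now gives $\deg H=g^2-g-\wt(\infty)$, and so by (\ref{degF}),
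\[\deg G^2=2\bigl(g^3-g-\wt(\infty)\bigr)=\deg\mathcal{F}_p.\]
By (\ref{final}), the leading coefficient $p^e$ of $\mathcal{F}_p^*$ is therefore nonzero modulo $p$. Thus $e=0$, and $\mathcal{F}_p=\mathcal{F}_p^*$ is $p$-integral. Finally, $\mu=1$ because $\mathcal{F}_p$ and $G$ are monic.
\end{proof}

\section{The example of $X_0^+(67)$}\label{exsec}

For $p=67$ we have $g=2$, and the quadratic factors of $S_{67}(x)$ are
\[R_1(x)=x^2+8x+45,\qquad R_2(x)=x^2+44x+24.\]
Thus $P_1=R_2$ and $P_2=R_1$, with Wronskian
\[R_2R_1'-R_2'R_1=36x^2-42x-1788\equiv36(x^2+10x+62)\pmod{67}.\]
The space $\mathcal{H}^1(X_0^+(67))$ has a good basis \cite{Tre}, so
\[\mathcal{F}_{67}(x)\equiv S_{67}^{(q)}(x)^2\,(x^2+10x+62)^2\pmod{67}.\]
This agrees with the factorization that Treneer computed from $q$-expansions in Section 7 of \cite{Tre}.

\begin{thebibliography}{99}

\bibitem{AO} S. Ahlgren and K. Ono, \emph{Weierstrass points on $X_0(p)$ and supersingular $j$-invariants}, Math. Ann. \textbf{325} (2003), 355--368.

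\bibitem{AP} S. Ahlgren and M. Papanikolas, \emph{Higher Weierstrass points on $X_0(p)$}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1521--1535.

\bibitem{AL} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem{BW} L. Beneish and B. Wen, \emph{Atkin--Lehner quotients of modular curves at primes of bad reduction}, arXiv:2609.39725.

\bibitem{ElG} A. El-Guindy, \emph{Weierstrass points on $X_0(pM)$ and supersingular $j$-invariants}, J. London Math. Soc. (2) \textbf{70} (2004), 1--22.

\bibitem{FK} H. M. Farkas and I. Kra, \emph{Riemann Surfaces}, 2nd ed., Grad. Texts in Math. 71, Springer, 1992.

\bibitem{KZ} M. Kaneko and D. Zagier, \emph{Supersingular $j$-invariants, hypergeometric series, and Atkin's orthogonal polynomials}, Computational Perspectives on Number Theory, AMS/IP Stud. Adv. Math. 7, Amer. Math. Soc., 1998, 97--126.

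\bibitem{KK} M. Kazalicki and D. Kohen, \emph{Supersingular zeros of divisor polynomials of elliptic curves of prime conductor}, arXiv:1611.05623.

\bibitem{Lax} R. F. Lax, \emph{Weierstrass points on rational nodal curves}, Glasgow Math. J. \textbf{29} (1987), 131--140.

\bibitem{Mes} J.-F. Mestre, \emph{La m\'ethode des graphes. Exemples et applications}, Proceedings of the International Conference on Class Numbers and Fundamental Units of Algebraic Number Fields (Katata, 1986), Nagoya Univ., 1986, 217--242.

\bibitem{Ogg} A. P. Ogg, \emph{On the Weierstrass points of $X_0(N)$}, Illinois J. Math. \textbf{22} (1978), 31--35.

\bibitem{OggSC} A. P. Ogg, \emph{Modular functions}, The Santa Cruz Conference on Finite Groups, Proc. Sympos. Pure Math. 37, Amer. Math. Soc., 1980, 521--532.

\bibitem{Roh} D. E. Rohrlich, \emph{Weierstrass points and modular forms}, Illinois J. Math. \textbf{29} (1985), 134--141.

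\bibitem{Ser} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Modular Functions of One Variable III, Lecture Notes in Math. 350, Springer, 1973, 191--268.

\bibitem{Tre} S. Treneer, \emph{Weierstrass points on $X_0^+(p)$ and supersingular $j$-invariants}, Res. Math. Sci. \textbf{4} (2017), Paper No. 25; arXiv:1702.05131.

\bibitem{WL} C. Widland and R. F. Lax, \emph{Weierstrass points on Gorenstein curves}, Pacific J. Math. \textbf{142} (1990), 197--208.

\end{thebibliography}

\end{document}
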